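\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Excitation energy transfer between aggregates with overlapping exciton bands:\\
One rate formula from the F\"orster limit to strong band mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the rate of excitation energy transfer between two homogeneous molecular aggregates whose exciton bands may overlap or cross. This problem is usually treated either by multichromophoric F\"orster theory or as relaxation between mixed exciton bands. Starting from the exciton-phonon Hamiltonian, without assuming a Born, Markov, or secular approximation, we prove a closed formula for the rate and bound its relative error. The error vanishes when the exciton-phonon and interaggregate couplings are small and the transfer is slow compared with intraband relaxation. The bound is uniform in the size of the aggregates, in their band structure, and in the ratios of the interaggregate coupling to the linewidths and detunings. The formula gives a necessary and sufficient condition for the F\"orster rate to be accurate. At a band crossing, the mixed-band rate is too large by a factor of at least $4/\pi$, and both conventional rates can be too large by more than 60\% at once. We also prove that after intraband relaxation the kinetics is monoexponential, with a rate that is independent of the initial excitation and an amplitude that we give explicitly.
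\end{abstract}

\maketitle

\section{Introduction}

F\"orster's theory expresses the rate of energy transfer between two chromophores through the overlap of their spectra.\cite{Forster} Its extension to two groups of interacting chromophores, multichromophoric F\"orster resonance energy transfer (MC-FRET), includes dark exciton states but still treats the coupling between the groups by the golden rule.\cite{Sumi,Jang04} Later work has improved the line shapes that enter this theory,\cite{Ma,Chenu} built master equations on it,\cite{Jang14} and applied it to parallel linear aggregates.\cite{Chuang}

Didraga, Malyshev, and Knoester (DMK) pointed out that the golden rule is doubtful when the two exciton bands overlap, as they do in double-walled cyanine tubes.\cite{DMK} For two parallel chains they compared it with a nonperturbative rate, obtained by mixing the bands and computing the phonon-induced relaxation between the new bands. They also showed that intraband relaxation and the initial condition complicate the extraction of a rate from the fluorescence. Their comparison takes the mixed-band rate as the reference. Mixed states, however, are well defined only where their splitting exceeds their width, and DMK did not combine band mixing with line broadening. It thus remained open what the true rate is when the bands cross.

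Polaron master equations\cite{Jang11} and hierarchical equations of motion\cite{Ishizaki} can bridge the two regimes numerically, but they give no closed rate with an error bound for large aggregates. The rigorous results known to us do not give one either. Davies' theorem covers times of the order of the relaxation time.\cite{Davies} Resonance theory reaches all times for a fixed finite system,\cite{Merkli} and it has been used to find slow rates when the level splittings lie far below the linewidths.\cite{MS,MSB} Recent nonsecular master equations come with absolute error bounds on the generator,\cite{Nathan,Agerskov} or with time-uniform bounds that assume relaxation on the ordinary weak-coupling time scale.\cite{Pei} A transfer rate tends to zero with the interaggregate coupling, so it requires a \emph{relative} error bound.

In this paper we prove such a bound for a closed rate formula, Eq.~(\ref{rate}). The formula contains the perturbative rate of DMK and the weak-damping limit of MC-FRET as special cases, and it stays valid when the bands are strongly mixed near a crossing.

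Several ingredients have precedents. The saturation denominator in the formula is familiar from driven two-level systems\cite{Karplus} and from resonant tunneling.\cite{Kazarinov} The square-root law that it produces at a crossing is that of an inhomogeneously broadened line.\cite{Portis} Rates linear in a band hybridization occur at spin hot spots in metals.\cite{Fabian} For superlattices, sequential tunneling and hopping between mixed states have been connected within the self-consistent Born approximation.\cite{Wacker} Our diagram expansion follows De Roeck, Fr\"ohlich, and Pizzo, who proved diffusion in a single band coupled to local baths.\cite{DFP} We also borrow the splitting method from the theory of Markov chains.\cite{Nummelin} The new results are the formula for the whole Brillouin zone, which joins saturated and phonon-assisted transfer, and the proof that it gives the rate of the full Hamiltonian.

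Section~\ref{model} defines the model and states the result. Section~\ref{expansion} controls the exciton-phonon coupling to all orders, and Sec.~\ref{transfer} derives the rate and the kinetics. In Sec.~\ref{discussion} we compare with the earlier rates and discuss the fluorescence. Section~\ref{summary} concludes.

\section{Model and general strategy}
\label{model}

\subsection{Model}

A donor ($D$) and an acceptor ($A$) each consist of $N$ chromophores on a common periodic lattice, with one chromophore of each kind per cell. The lattice may be a chain, a ring, a tube, or a sheet. With $\hbar=k_B=1$, the one-exciton Hamiltonian is
\begin{equation}
H=h+H_{\rm bath}+\lambda\sum_{n,X}\Pi_{nX}B_{nX},\qquad X=D,A,
\end{equation}
where $\Pi_{nX}=|n,X\rangle\langle n,X|$. We write $\Pi_X=\sum_n\Pi_{nX}$. In the Bloch basis, $h$ consists of the blocks
\begin{equation}
h_k=\begin{pmatrix}E^D_k&J_k\\ J_k^*&E^A_k\end{pmatrix}.
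\end{equation}
Its diagonal and off-diagonal parts are denoted $h_0$ and $V\ne0$. The zero and unit of energy are chosen such that all $E^X_k$ lie in $[0,1]$. No smoothness in $k$ is assumed.

The $B_{nX}$ are linear in the coordinates of independent harmonic baths at temperature $T>0$. Their correlation functions $C_X(t)$ have spectra $S_X(\omega)=\int C_X(t)e^{i\omega t}dt$, which obey $S_X(\omega)=e^{\omega/T}S_X(-\omega)$. We assume that, for some positive $a$, $c_0$, and $S_0$,
\begin{equation}
\label{assume}
\int_0^\infty e^{at}\big(|C_D|+|C_A|\big)dt\le c_0,\qquad
S_X(\omega)\ge S_0\quad\text{for }|\omega|\le1 .
\end{equation}
An Ohmic spectral density with a Gaussian cutoff satisfies both conditions. This is the model of DMK with general dispersions, and with independent baths in place of site-uncorrelated random coupling constants. As in their kinetic calculations, radiative decay is omitted.

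At $t=0$ the baths are in equilibrium and the exciton is in an arbitrary state. All our observables are translation invariant. We therefore let $\rho(t)$ be $N$ times the translation average of the reduced density matrix. It consists of $2\times2$ blocks $\rho_k$. An overbar denotes the average over wave vectors, and $\av{x}=N^{-1}{\rm Tr}\,x$. The population of aggregate $X$ is then $P_X=\av{\Pi_X\rho}$. The thermal state of an isolated aggregate is the diagonal operator $g^X$ whose only nonzero entries, in the $XX$ position, are
\begin{equation}
g^X_k=e^{-E^X_k/T}/Z_X,\qquad Z_X=\overline{e^{-E^X_k/T}} .
\end{equation}

Throughout, $x\lesssim y$ and $x=O(y)$ mean $|x|\le Cy$ with $C$ depending only on $T$, $a$, $c_0$, and $S_0$. We write $x\asymp y$ if the inequality holds both ways.

\subsection{Strategy}

The rate is built from the second-order self-energies of the isolated aggregates. With $\phi_X(\tau)=\overline{e^{-iE^X_k\tau}}$, these are
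\begin{equation}
\Lambda_X(E)=\lambda^2\int_0^\infty C_X(\tau)\phi_X(\tau)e^{iE\tau}d\tau,\qquad
\Gamma_X(E)=2\,{\rm Re}\,\Lambda_X(E)=\lambda^2\,\overline{S_X(E-E^X_k)} .
\end{equation}
The linewidths are $\Gamma^X_k=\Gamma_X(E^X_k)$, and the bare detuning is $\Delta_k=E^D_k-E^A_k$. The dephasing rate $\gamma_k=(\Gamma^D_k+\Gamma^A_k)/2$ and the shifted detuning $\tilde\Delta_k$ are given by
\begin{equation}
\label{zeta0}
\gamma_k+i\tilde\Delta_k=i\Delta_k+\Lambda_D(E^D_k)+\Lambda_A(E^A_k)^* .
\end{equation}
We define a saturation parameter and a resonance denominator,
\begin{equation}
s_k=\frac{4|J_k|^2}{\Gamma^D_k\Gamma^A_k},\qquad
\cN_k=\tilde\Delta_k^2+\gamma_k^2(1+s_k).
\end{equation}
The forward and backward transfer rates will be shown to be
\begin{equation}
\label{rate}
W_{AD}=\frac{\overline{\Phi_k}}{Z_D},\qquad W_{DA}=\frac{\overline{\Phi_k}}{Z_A},\qquad
\Phi_k=|J_k|^2\,\frac{e^{-E^D_k/T}\,\Gamma_A(E^D_k)+e^{-E^A_k/T}\,\Gamma_D(E^A_k)}{\cN_k}.
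\end{equation}
We put $W=W_{AD}+W_{DA}$ and $P_\infty=Z_A/(Z_D+Z_A)$.

The initial state enters through the probability $\chi$ that the first scattering event occurs on the acceptor. In terms of $M_k=ih_k+{\rm diag}[\Lambda_D(E^D_k),\Lambda_A(E^A_k)]$,
\begin{equation}
\label{chi}
\chi=\overline{\Gamma^A_k\,[\cS\rho(0)]^{AA}_k},\qquad
\cS x=\int_0^\infty e^{-Mt}xe^{-M^\dagger t}dt .
\end{equation}

The accuracy is governed by the quantities
\begin{equation}
j=\max_k|J_k|,\quad
\Omega_k^2=\Delta_k^2+|J_k|^2+\lambda^4,\quad
\theta_k=\frac{|J_k|}{\Omega_k},\quad
m=\overline{\theta_k^2},\quad
\delta=\lambda^2+j,\quad \varepsilon=\delta+m .
\end{equation}
Equation~(\ref{assume}) gives $\Lambda_X=O(\lambda^2)$ and $\Gamma_X(E)\asymp\lambda^2$ for $E\in[0,1]$. Hence
\begin{equation}
\label{orders}
\cN_k\asymp\Omega_k^2,\qquad W_{AD}\asymp W_{DA}\asymp\lambda^2m .
\end{equation}
Thus $m$, the average degree of band mixing, is also the ratio of the transfer rate to the intraband relaxation rate, up to constants. Small $m$ expresses the usual separation of time scales. It allows $|J_k|$ to exceed both $|\Delta_k|$ and $\Gamma^X_k$ by any factor in a small part of the zone.

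\medskip
\noindent\textbf{Theorem.} \emph{Let $\kappa=\frac12\lambda^2S_0e^{-1/T}$. There is an $\varepsilon_0>0$, depending only on $T$, $a$, $c_0$, and $S_0$, such that the following holds for $\varepsilon\le\varepsilon_0$ and every initial exciton state.}

\emph{(i) For all $t\ge0$,}
\begin{equation}
\label{kinetics}
P_A(t)=P_\infty+(\chi-P_\infty)e^{-Wt}+O\big(\varepsilon+e^{-\kappa t/2}\big).
\end{equation}

\emph{(ii) The Laplace transform of $P_A$ continues to ${\rm Re}\,z>-\kappa/4$ with at most two simple poles, at $z=0$ and $z=-W_{\rm ex}$. The exact rate $W_{\rm ex}$ does not depend on the initial state, and}
\begin{equation}
W_{\rm ex}=W\,[1+O(\varepsilon)] .
\end{equation}

\emph{(iii) For all $t\ge0$, the populations of the individual Bloch states obey}
\begin{equation}
\label{bright}
\rho^{XX}_k(t)=g^X_kP_X(t)+O\big(\varepsilon+\theta_k^2+Ne^{-\kappa t/3}\big).
\end{equation}

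The proof starts from an exact master equation with memory. We split off from the scattering a part that resets the exciton to the thermal state of its own aggregate. What remains decays on the time scale $1/\kappa$, and the transfer becomes a renewal process for $P_A$ alone. The main work is to show that every correction to the renewal kernel carries the same small factor $m$ as the kernel itself.

\section{Expansion in the exciton-phonon coupling}
\label{expansion}

We use the norms $\|x\|_p=\av{|x|^p}^{1/p}$ for $p=1,2$, and the operator norm $\|x\|_\infty$. They satisfy H\"older's inequality and $\|x\|_1\lesssim\|x\|_2\lesssim\|x\|_\infty$. Since $\Omega_k\lesssim1$,
\begin{equation}
\label{Vnorm}
\|V\|_\infty=j,\qquad \|V\|_2\lesssim m^{1/2}.
\end{equation}
All maps below are applied to Hermitian, translation-invariant operators. A superscript $0$ means that $V$ is set to zero. The symbol $*$ between two functions denotes convolution on $[0,t]$. We write $\hat K(z)$ for the Laplace transform and $\hat K$ for $\hat K(0)$. The free evolution is $U(t)x=e^{-iht}xe^{iht}$. We take $\varepsilon_0$ small enough that $\kappa\le a/4$.

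\subsection{Memory kernel}

Expanding in $\lambda$ and applying Wick's theorem represents the reduced dynamics by an absolutely convergent sum of diagrams.\cite{DFP} A diagram consists of $l$ pairs of times $t_i<t_i+\ell_i$, with free evolution between successive times. Each pair carries a factor $-\lambda^2$ and a sum over one site $(n,X)$. It acts as
\begin{equation}
\label{vertex}
x\to C_X(\ell_i)\Pi_{nX}x-C_X(\ell_i)^*x\Pi_{nX}\quad\text{at }t_i,\qquad
x\to[\Pi_{nX},x]\quad\text{at }t_i+\ell_i .
\end{equation}
A diagram is irreducible if the union of its intervals $[t_i,t_i+\ell_i]$ is connected. Let $K(\tau)$ be the sum of the irreducible diagrams that cover $[0,\tau]$. Every diagram is a unique sequence of irreducible ones, so
\begin{equation}
\label{gme}
\dot\rho=-i[h,\rho]+K*\rho
\end{equation}
holds exactly.

Two properties follow directly from Eq.~(\ref{vertex}). First, the last vertex is a commutator with a site projector, so
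\begin{equation}
\label{conserve}
\av{\Pi_XK(\tau)x}=0 .
\end{equation}
Second, $K^0$ maps each of the blocks $DD$, $DA$, $AD$, and $AA$ into itself.

The site sums cost no factor $N$. Indeed, $\sum_n\Pi_{nX}\otimes\Pi_{nX}$ is the mean of $\xi\otimes\xi$, where $\xi=\sum_n\pm\Pi_{nX}$ has independent random signs and norm one. A diagram with given times is therefore a superposition of maps $x\to O_1xO_2$, with total weight at most $\prod_i4\lambda^2(|C_D(\ell_i)|+|C_A(\ell_i)|)$. Each of $O_1$ and $O_2$ is a product of operators $\xi$ and free propagators of total duration $\tau$, and has norm at most one.

Let $L=\sum_i\ell_i$. In an irreducible diagram $\tau\le L$ and $0=t_1<t_2<\dots<t_l\le L$. At fixed lengths, the starting times fill a volume of at most
\begin{equation}
\frac{L^{l-1}}{(l-1)!}\le(2/a)^{l-1}e^{aL/2}.
\end{equation}
The norms of the diagrams with $l$ pairs, weighted by $e^{a\tau/2}$ and integrated over all times, thus add up to at most
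\begin{equation}
\label{series}
(2/a)^{l-1}(4c_0\lambda^2)^l .
\end{equation}
The Born term $K_2$, with $l=1$, is $O(\lambda^2)$, and the sum of all the others is $O(\lambda^4)$.

We also need the dependence on $V$. Replace $V$ by $\eta V$. The $n$th derivative with respect to $\eta$ inserts $n$ factors $V$ into the propagators, with a total integration volume $(2\tau)^n$. By H\"older's inequality this costs $(2\tau j)^n$ in the $p\to p$ norm, and $(2\tau)^nj^{n-1}\|V\|_2$ in the $\infty\to2$ norm. The powers of $\tau$ are absorbed if we use the weaker weight
\begin{equation}
\tn{K}_{p\to p'}=\int_0^\infty e^{a\tau/4}\|K(\tau)\|_{p\to p'}\,d\tau .
\end{equation}
Let $K_2^1$ be the part of $K_2$ that is linear in $V$. Taylor's formula with Eqs.~(\ref{Vnorm}) and (\ref{series}) gives, for $p=1,2,\infty$,
\begin{subequations}
\label{Kbounds}
\begin{align}
\tn{K}_{p\to p}&\lesssim\lambda^2, &
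\tn{K-K_2^0}_{p\to p}&\lesssim\lambda^2\delta,\label{Ka}\\
\tn{K-K^0}_{\infty\to2}&\lesssim\lambda^2m^{1/2}, &
\tn{K-K^0-K_2^1}_{\infty\to2}&\lesssim\lambda^2\delta\,m^{1/2}.\label{Kb}
\end{align}
\end{subequations}

\subsection{Intraband relaxation}

Define the reset map $\cE x=\sum_Xg^X\av{\Pi_Xx}$. Let $G(t)$ be the propagator of the auxiliary equation
\begin{equation}
\label{aux}
\dot x=-i[h,x]+K*x-\kappa\cE x .
\end{equation}
By Eq.~(\ref{conserve}), $\av{G(t)x}=e^{-\kappa t}\av{x}$. Adding and subtracting $\kappa\cE\rho$ in Eq.~(\ref{gme}) gives the exact identity
\begin{equation}
\label{renewal}
\rho(t)=G(t)\rho(0)+\kappa\sum_X\int_0^tG(\tau)g^X\,P_X(t-\tau)\,d\tau .
\end{equation}

To bound $G$, we compare it with a Markovian evolution. Let $\cR=\int_0^\infty K_2^0(\tau)U^0(-\tau)d\tau$. The expressions in the Appendix give
\begin{equation}
\label{Lgen}
\cL x\equiv-i[h,x]+\cR x-\kappa\cE x=-Mx-xM^\dagger+\cI x .
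\end{equation}
Here $\cI x$ is diagonal, with entries
\begin{equation}
(\cI x)^{XX}_k=\frac1N\sum_{k'}\big[\lambda^2S_X(E^X_{k'}-E^X_k)-\kappa g^X_k\big]x^{XX}_{k'} .
\end{equation}
The bracket is nonnegative because $g^X_k\le e^{1/T}$. Hence $e^{t\cL}$ preserves positivity. It multiplies the trace by $e^{-\kappa t}$, so $\|e^{t\cL}\|_{1\to1}\le e^{-\kappa t}$.

Furthermore, $M+M^\dagger\ge2\kappa$ and $\|\cI\|_{1\to\infty}\lesssim\lambda^2$. The identity
\begin{equation}
e^{t\cL}x=e^{-Mt}xe^{-M^\dagger t}+\int_0^te^{-M\tau}\big(\cI e^{(t-\tau)\cL}x\big)e^{-M^\dagger\tau}d\tau
\end{equation}
then yields $\|e^{t\cL}\|_{p\to p}\lesssim e^{-\kappa t}$ for $p=1,2,\infty$.

Now let $x$ solve Eq.~(\ref{aux}), and put $x_*(t)=\sup_{t'\le t}e^{\kappa t'/2}\|x(t')\|_p$. The last two terms in Eq.~(\ref{aux}) have norm $O(\lambda^2x_*e^{-\kappa t/2})$. Together with $\|U(-\tau)-U^0(-\tau)\|_{p\to p}\le2j\tau$, this gives
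\begin{equation}
\|x(t-\tau)-U^0(-\tau)x(t)\|_p\lesssim\delta\,\tau\,x_*(t)\,e^{-\kappa(t-\tau)/2}.
\end{equation}
In the decomposition
\begin{equation}
K*x-\cR x=(K-K_2^0)*x+\int_0^tK_2^0(\tau)\big[x(t-\tau)-U^0(-\tau)x(t)\big]d\tau-\int_t^\infty K_2^0(\tau)U^0(-\tau)x(t)\,d\tau ,
\end{equation}
the three terms therefore have a total norm $O[\lambda^2(\delta+e^{-at/4})x_*e^{-\kappa t/2}]$. Duhamel's formula gives $e^{\kappa t/2}\|x(t)-e^{t\cL}x(0)\|_p\lesssim\delta x_*(t)$. For small $\delta$ this implies $x_*\lesssim\|x(0)\|_p$. We conclude that, for $p=1,2,\infty$,
\begin{equation}
\label{Gbound}
\|G(t)\|_{p\to p}\lesssim e^{-\kappa t/2},\qquad
\|G(t)-e^{t\cL}\|_{p\to p}\lesssim\delta\,e^{-\kappa t/2}.
\end{equation}
The same bounds hold for $G^0$ and $\cL^0$, with $\delta$ replaced by $\lambda^2$.

\section{Nonperturbative treatment of the transfer}
\label{transfer}

The transfer between the aggregates is carried by the two kernels
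\begin{equation}
F_{AD}(t)=\kappa\av{\Pi_AG(t)g^D},\qquad F_{DA}(t)=\kappa\av{\Pi_DG(t)g^A}.
\end{equation}
We first bound them and then compute their time integrals. It suffices to treat $F_{AD}$, since $D$ and $A$ play symmetric roles.

\subsection{Size of the transfer kernel}

We mix the bands only where their splitting is resolved. If $\Delta_k^2+|J_k|^2\ge\lambda^4$, let $u_k$ be the rotation that diagonalizes $h_k$, with mixing angle at most $\pi/4$. Otherwise let $u_k=1$. Write $y_u=uyu^\dagger$ for any operator $y$.

In both cases $u_k-1=O(\theta_k)$. For diagonal $y$, the commutator $[h,y_u]_k$ vanishes in the first case. In the second it equals $[V,y]_k$, and $|J_k|\lesssim\lambda^2\theta_k$. Thus, for diagonal $y$,
\begin{equation}
\label{rot}
\|y_u-y\|_2\lesssim m^{1/2}\|y\|_\infty,\qquad
\|[h,y_u]\|_2\lesssim\lambda^2m^{1/2}\|y\|_\infty .
\end{equation}

Let $x(t)=G(t)g^D$ and $y(t)=G^0(t)g^D$. The operator $y$ is diagonal and obeys $\dot y=K^0*y-\kappa\cE y$. Hence $y_u$ solves Eq.~(\ref{aux}) with the additional source
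\begin{equation}
r=i[h,y_u]+(\dot y_u-\dot y)+(K^0-K)*y+K*(y-y_u)+\kappa\cE(y_u-y).
\end{equation}
By Eqs.~(\ref{Kbounds}), (\ref{Gbound}), and (\ref{rot}), each term has 2-norm $O(\lambda^2m^{1/2}e^{-\kappa t/2})$. Since $x-y_u=G(t)(g^D-g^D_u)-G*r$, it follows that
\begin{equation}
\label{xy}
\|x(t)-y(t)\|_2\lesssim m^{1/2}e^{-\kappa t/3}.
\end{equation}
In particular, the off-diagonal part $x^o$ of $x$ obeys this bound. Because $K^0$ preserves the blocks, Eq.~(\ref{Kbounds}) also gives $\|(K*x)^o\|_2\lesssim\lambda^2m^{1/2}e^{-\kappa t/3}$.

Next write $u\Pi_Au^\dagger=\Pi_A+Y$. The off-diagonal entries of $Y_k$ are $O(\theta_k)$, and its diagonal entries are $O(\theta_k^2)$. For any $x'$, therefore,
\begin{equation}
\label{Y}
|\av{Yx'}|\lesssim m\|x'\|_\infty+m^{1/2}\|x'^{\,o}\|_2 .
\end{equation}
By Eqs.~(\ref{conserve}) and (\ref{aux}), the quantity $\psi=\av{(\Pi_A+Y)x}$ satisfies
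\begin{equation}
\dot\psi+\kappa\psi=\av{i[h,\Pi_A+Y]\,x}+\av{Y\,(K*x)}+\kappa\av{Y(x-\cE x)} .
\end{equation}
The commutator is off-diagonal and has 2-norm $O(\lambda^2m^{1/2})$. Equations~(\ref{xy}) and (\ref{Y}) then show that the right-hand side is $O(\kappa me^{-\kappa t/3})$. As $\psi(0)=O(m)$, we get $\psi=O(me^{-\kappa t/3})$. One more use of Eq.~(\ref{Y}) gives
\begin{equation}
\label{Fbound}
|F_{AD}(t)|\lesssim\kappa m\,e^{-\kappa t/3}.
\end{equation}

\subsection{Stationary flux}

Let $w=\kappa\hat Gg^D$, with entries $w^{XX}_k=p^X_k$ and $w^{DA}_k=c_k$. Integrating Eq.~(\ref{aux}) over time gives
\begin{equation}
\label{stat}
-i[h,w]+\hat Kw-\kappa\cE w+\kappa g^D=0 .
\end{equation}
The flux into the acceptor at wave vector $k$ is $f_k=2\,{\rm Im}(J_k^*c_k)$. Taking the trace of Eq.~(\ref{stat}) against $\Pi_A$ shows that
\begin{equation}
\label{flux}
\kappa\hat F_{AD}=\overline{f_k}.
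\end{equation}

Detailed balance implies $\cL^0g^D=-\kappa g^D$. From Eqs.~(\ref{Gbound}) and (\ref{xy}), the operators $w$ and $w^0=\kappa\hat G^0g^D$ therefore obey
\begin{equation}
\label{wbounds}
\|w\|_\infty\lesssim1,\qquad \|w^0-g^D\|_\infty\lesssim\lambda^2,\qquad \|w-w^0\|_2\lesssim m^{1/2}.
\end{equation}

Consider first the diagonal part $w^d$ of $w$. By Eq.~(\ref{Ka}), the diagonal part of Eq.~(\ref{stat}) reads
\begin{equation}
\label{diag}
\cL^0(w^d-g^D)={\rm diag}(f,-f)+O(\lambda^2\delta),
\end{equation}
where the error is uniform in $k$. Put $\nu=\|w^d-g^D\|_1$, so that $\nu\lesssim1$. Inserting Eq.~(\ref{Lgen}) and using $\|\cI\|_{1\to\infty}\lesssim\lambda^2$, we obtain
\begin{equation}
\label{pops}
p^D_k=g^D_k-\frac{f_k}{\Gamma^D_k}+O(\delta+\nu),\qquad
p^A_k=\frac{f_k}{\Gamma^A_k}+O(\delta+\nu).
\end{equation}
We may also invert $\cL^0$ in Eq.~(\ref{diag}). Its inverse has $1\to1$ norm at most $1/\kappa$, so
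\begin{equation}
\label{nu}
\nu\lesssim\delta+\overline{|f_k|}/\lambda^2 .
\end{equation}

The $DA$ element of Eq.~(\ref{stat}) is
\begin{equation}
\label{coh}
\zeta_kc_k=iJ_k(p^D_k-p^A_k)+J_kb_k+r_k,\qquad
\zeta_k=i\Delta_k+\Lambda_D(E^A_k)+\Lambda_A(E^D_k)^* .
\end{equation}
Here $J_kb_k=(\hat K_2^1g^D)^{DA}_k$. The Appendix shows that $b_k=O(\lambda^2)$ and
\begin{equation}
\label{b}
2\Delta_k\,{\rm Re}\,b_k=\Gamma_D(E^A_k)\big[g^D_k-e^{-E^A_k/T}/Z_D\big].
\end{equation}
The remainder $r_k$ is the $DA$ element of $(\hat K-\hat K_2^0)w-\hat K_2^1g^D$, so $r_k=O(\lambda^2\delta)$. Since $(\hat K^0-\hat K_2^0)w^0$ is diagonal, $r_k$ is also the $DA$ element of
\begin{equation}
(\hat K-\hat K_2^0)(w-w^0)+(\hat K-\hat K^0-\hat K_2^1)w^0+\hat K_2^1(w^0-g^D).
\end{equation}
Equations~(\ref{Kbounds}) and (\ref{wbounds}) then give the sharper mean-square bound
\begin{equation}
\label{rbound}
\Big(\overline{|r_k|^2}\Big)^{1/2}\lesssim\lambda^2\delta\,m^{1/2}.
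\end{equation}

We now solve Eqs.~(\ref{pops}) and (\ref{coh}) together, without expanding in $J_k$. Multiplying Eq.~(\ref{coh}) by $2J_k^*\zeta_k^*$ and taking the imaginary part gives
\begin{equation}
|\zeta_k|^2f_k=|J_k|^2\big[2\,{\rm Re}\,\zeta_k\,(p^D_k-p^A_k)-2\Delta_k{\rm Re}\,b_k+O(\lambda^4)\big]+O(|J_k|\Omega_k|r_k|).
\end{equation}
Insert Eq.~(\ref{pops}) and collect the terms in $f_k$ on the left. Their coefficient is
\begin{equation}
\label{denom}
|\zeta_k|^2+2|J_k|^2\,{\rm Re}\,\zeta_k\Big(\frac1{\Gamma^D_k}+\frac1{\Gamma^A_k}\Big)=\cN_k[1+O(\delta)] .
\end{equation}
To see this, note that $\zeta_k$ differs from Eq.~(\ref{zeta0}) by $O(\lambda^2|\Delta_k|)$. Replacing it by Eq.~(\ref{zeta0}) turns the left side into $\cN_k$. The change is $O(\lambda^2\Omega_k^2+|J_k|^2|\Delta_k|)$, which is $O(\delta\Omega_k^2)$.

On the right, $2\,{\rm Re}\,\zeta_k=\Gamma_D(E^A_k)+\Gamma_A(E^D_k)$. By Eq.~(\ref{b}), the terms $g^D_k\Gamma_D(E^A_k)$ cancel, and
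\begin{equation}
2g^D_k\,{\rm Re}\,\zeta_k-2\Delta_k{\rm Re}\,b_k=\frac{e^{-E^D_k/T}\Gamma_A(E^D_k)+e^{-E^A_k/T}\Gamma_D(E^A_k)}{Z_D}.
\end{equation}
Consequently,
\begin{equation}
\label{fk}
f_k=\frac{\Phi_k}{Z_D}+O\big[\lambda^2(\delta+\nu)\theta_k^2+\theta_k|r_k|\big].
\end{equation}
The Cauchy-Schwarz inequality and Eq.~(\ref{rbound}) give $\overline{\theta_k|r_k|}\lesssim\lambda^2\delta m$. Using only $\nu\lesssim1$, we find $\overline{|f_k|}\lesssim\lambda^2m$. Equation~(\ref{nu}) then improves the bound on $\nu$ to $\nu\lesssim\varepsilon$. Averaging Eq.~(\ref{fk}) once more and using Eqs.~(\ref{orders}) and (\ref{flux}), we arrive at
\begin{equation}
\label{Fint}
\kappa\hat F_{AD}=W_{AD}[1+O(\varepsilon)],\qquad \kappa\hat F_{DA}=W_{DA}[1+O(\varepsilon)] .
\end{equation}

\subsection{Long-time kinetics}

Take the trace of Eq.~(\ref{renewal}) against $\Pi_A$, and use $\av{G(t)g^A}=e^{-\kappa t}$. This gives
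\begin{equation}
\label{scalar}
P_A=P_{\rm in}+Q+I,
\end{equation}
where
\begin{equation}
P_{\rm in}=\av{\Pi_AG(t)\rho(0)},\qquad Q=\kappa e^{-\kappa t}*P_A,\qquad I=F_{AD}*P_D-F_{DA}*P_A .
\end{equation}
We have $P_{\rm in}=O(e^{-\kappa t/2})$, $0\le Q\le1$, and $I=O(m)$.

\emph{Proof of (i).} Since $\dot Q=\kappa(P_A-Q)=\kappa(P_{\rm in}+I)$,
\begin{equation}
\label{slow}
|P_A(t-\tau)-Q(t)|\lesssim(1+\kappa\tau)\big(m+e^{-\kappa(t-\tau)/2}\big).
\end{equation}
Insert this into $I$, and use Eqs.~(\ref{Fbound}) and (\ref{Fint}) with $\kappa m\asymp W$. The result is
\begin{equation}
\dot Q=\kappa P_{\rm in}+W_{AD}-WQ+O\big[W(\varepsilon+e^{-\kappa t/4})\big],\qquad Q(0)=0 .
\end{equation}
We integrate, noting that $W/\kappa\lesssim m$ and $|e^{-W(t-\tau)}-e^{-Wt}|\le W\tau$ for $0\le\tau\le t$. This gives
\begin{equation}
Q(t)=P_\infty(1-e^{-Wt})+\kappa\hat P_{\rm in}e^{-Wt}+O(\varepsilon+e^{-\kappa t/2}).
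\end{equation}

It remains to show that $\kappa\hat P_{\rm in}=\chi+O(\varepsilon)$. Put $\varrho=-\cL^{-1}\rho(0)$. By Eq.~(\ref{Gbound}), $\kappa\hat P_{\rm in}=\kappa\av{\Pi_A\varrho}+O(\delta)$. For any $x$, let $f_k[x]=2\,{\rm Im}(J_k^*x^{DA}_k)$. Equation~(\ref{Lgen}) implies
\begin{equation}
\label{balance}
\kappa\av{\Pi_A\varrho}=P_A(0)+\overline{f_k[\varrho]},\qquad
\varrho=\cS\rho(0)+\cS\cI\varrho .
\end{equation}
The operator $x=\cS y$ solves $Mx+xM^\dagger=y$. The $AA$ element of this equation is $\Gamma^A_kx^{AA}_k-f_k[x]=y^{AA}_k$, so $P_A(0)+\overline{f_k[\cS\rho(0)]}=\chi$. For diagonal $y$, the elimination that led to Eq.~(\ref{denom}) gives exactly
\begin{equation}
\label{local}
f_k[\cS y]=\frac{2\gamma_k|J_k|^2}{\cN_k}\Big(\frac{y^{DD}_k}{\Gamma^D_k}-\frac{y^{AA}_k}{\Gamma^A_k}\Big)=O(\theta_k^2\|y\|_\infty).
\end{equation}
Now $\cI\varrho$ is diagonal, and $\|\cI\varrho\|_\infty\lesssim\lambda^2\|\varrho\|_1\lesssim1$. Its contribution to Eq.~(\ref{balance}) is thus $O(m)$. With Eq.~(\ref{scalar}), this proves (i).

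\emph{Proof of (ii).} Let $F=F_{AD}+F_{DA}$. The Laplace transform of Eq.~(\ref{scalar}) is
\begin{equation}
\hat P_A(z)=\frac{\hat P_{\rm in}(z)+\hat F_{AD}(z)/z}{z/(z+\kappa)+\hat F(z)} .
\end{equation}
For ${\rm Re}\,z>-\kappa/4$, the transforms on the right are analytic, with $\hat F(z)=O(m)$ and $\hat F'(z)=O(m/\kappa)$. Outside a disk $|z|<C\kappa m$ with sufficiently large $C$, we have $|z/(z+\kappa)|>|\hat F(z)|$. By Rouch\'e's theorem the denominator has exactly one zero, which lies in this disk. The zero is real, because the denominator is real on the real axis, and it does not depend on $\rho(0)$. It satisfies
\begin{equation}
z=-(z+\kappa)\hat F(z)=-\kappa\hat F(0)[1+O(m)] .
\end{equation}
Equation~(\ref{Fint}) completes the proof.

\emph{Proof of (iii).} In Eq.~(\ref{renewal}) we use $\|\rho(0)\|_\infty\le N$, and we replace $P_X(t-\tau)$ by $P_X(t)$ with the help of Eq.~(\ref{slow}). In operator norm,
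\begin{equation}
\rho(t)=\sum_XP_X(t)\,\kappa\hat Gg^X+O(m+Ne^{-\kappa t/3}).
\end{equation}
By Eqs.~(\ref{pops}) and (\ref{fk}) and the bound $r_k=O(\lambda^2\delta)$, the diagonal entries of $\kappa\hat Gg^X$ equal those of $g^X$ up to $O(\varepsilon+\theta_k^2)$. This is Eq.~(\ref{bright}).

\section{Results and discussion}
\label{discussion}

\subsection{From the golden rule to band mixing}

If $|\Delta_k|$ greatly exceeds $\lambda^2$ and $|J_k|$ for all $k$, then $\cN_k\simeq\Delta_k^2$. Equation~(\ref{rate}) becomes the thermally averaged perturbative rate of DMK. Its two terms describe phonon scattering after and before the transfer step. The divergence of that rate at a crossing is thus cured by the single replacement $\Delta_k^2\to\cN_k$.

MC-FRET is, by construction, the part of the rate that is quadratic in $V$, with the baths treated exactly. Let $\Phi_k^F$ and $W^F_{AD}$ be the quantities in Eq.~(\ref{rate}) with $s_k$ set to zero. Scaling $V$ to zero at fixed $\lambda$ sends $\varepsilon$ to $\lambda^2$, so the theorem identifies $W^F_{AD}$ with this quadratic rate up to a relative error $O(\lambda^2)$. At finite coupling,
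\begin{equation}
\label{criterion}
1-\frac{W_{AD}}{W^F_{AD}}=\frac{\sum_k\Phi^F_k\,\gamma_k^2s_k/\cN_k}{\sum_k\Phi^F_k}\ge0 .
\end{equation}
Within the range of the theorem, the golden rule is therefore an upper bound up to a relative error $O(\varepsilon)$. It is accurate if and only if the weighted average in Eq.~(\ref{criterion}) is small. For resonant states this requires $4|J_k|^2\ll\Gamma^D_k\Gamma^A_k$. Slow transfer is not enough, since $m$ can be small while $s_k$ is large for all the states that carry the flux.

We make this explicit for two chains with $N\to\infty$ and $q=2\pi k/N$. Let the bands be fixed, continuously differentiable functions of $q$ that cross at finitely many points $q_c$, with energies $E_c$ and velocity differences $v_c\ne0$. Let $J(q)$ be $j$ times a fixed continuous profile that does not vanish at these points. Then $m$ is of order $j^2/(j+\lambda^2)\le j$, and the theorem applies as $\lambda$ and $j$ tend to zero \emph{in any ratio}.

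Near each crossing, $\Phi_k$ is a Lorentzian in $\tilde\Delta_k$ of half-width $\gamma_c\sqrt{1+s_c}$. The rest of the zone contributes only $O(\lambda^2j^2)$. Integration gives, to leading order,
\begin{equation}
\label{cross}
W_{AD}\simeq\frac1{Z_D}\sum_c\frac{e^{-E_c/T}\,|J_c|^2}{|v_c|\sqrt{1+s_c}} .
\end{equation}
The rate is quadratic in $J_c$ for $s_c\ll1$. For $s_c\gg1$ it is proportional to $|J_c|(\Gamma^D_c\Gamma^A_c)^{1/2}$, because it is then limited by scattering into and out of the mixed states.

For equal baths, the mixed-band rate of DMK reads, in our notation,
\begin{equation}
W_{-+}=\frac{\sum_{k,k'}e^{-E^+_k/T}\lambda^2S(E^+_k-E^-_{k'})\,(1-\sigma_k\sigma_{k'})}{2N\sum_ke^{-E^+_k/T}},\qquad
\sigma_k=\frac{|\Delta_k|}{\sqrt{\Delta_k^2+4|J_k|^2}},
\end{equation}
where $E^+_k$ and $E^-_k$ are the donor-like and acceptor-like eigenvalues of $h_k$. For small $j$, the function $1-\sigma_k$ is concentrated at the crossings, with $\int(1-\sigma)\,d\Delta=4|J_c|$. To leading order we may replace $1-\sigma_k\sigma_{k'}$ by $(1-\sigma_k)+(1-\sigma_{k'})$. Detailed balance then gives
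\begin{equation}
W_{-+}\simeq\frac1{Z_D}\sum_c\frac{e^{-E_c/T}\,|J_c|\,(\Gamma^D_c+\Gamma^A_c)}{\pi|v_c|}.
\end{equation}
For one pair of equivalent crossings $\pm q_c$, as in the model of DMK, it follows that
\begin{equation}
\label{ratios}
\frac{W^F_{AD}}{W_{AD}}\simeq\sqrt{1+s_c},\qquad
\frac{W_{-+}}{W_{AD}}\simeq\frac{2(\Gamma^D_c+\Gamma^A_c)}{\pi\sqrt{\Gamma^D_c\Gamma^A_c}}\sqrt{1+\frac1{s_c}}\ \ge\ \frac4\pi\sqrt{1+\frac1{s_c}} .
\end{equation}

The mixed-band rate is thus too large by an unbounded factor as $s_c\to0$, where the anticrossing is hidden by the linewidth. It stays too large for $s_c\to\infty$, because it counts every scattering event between the bands as a completed transfer, including those that are undone before the exciton thermalizes. At $s_c=16/\pi^2$, both conventional rates exceed the true one by a factor of at least $\sqrt{1+16/\pi^2}\approx1.62$.

The crossing does not always dominate. For the dipolar chains of DMK, with unit lattice spacing, separation $d$, and transition dipoles $\mu_X$, Poisson summation gives
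\begin{equation}
J(q)=2\mu_D\mu_A\sum_{n=-\infty}^{\infty}(q+2\pi n)^2\,{\rm K}_0(|q+2\pi n|d),
\end{equation}
where ${\rm K}_0$ is a modified Bessel function. Up to powers of $d$, the crossing term falls as $e^{-|q_c|d}$ while it is saturated, and as $e^{-2|q_c|d}$ afterwards. The region $|q|<1/d$ contributes a term proportional to $d^{-5}$, which prevails at large distance. The crossing term also carries the factor $e^{-E_c/T}$. Both trends agree with the finding of DMK that the perturbative rate improves with distance and on cooling. Equation~(\ref{rate}) contains both contributions and holds for every $N$.

\subsection{Fluorescence kinetics}

In a J-aggregate the fluorescence is proportional to the population of the $k=0$ state. Suppose that the band bottoms are weakly mixed, $\theta_0\ll1$. By Eq.~(\ref{bright}), the donor and acceptor signals then follow $P_D$ and $P_A$ once $\kappa t\gg\ln N$. By Eq.~(\ref{kinetics}), both relax with the same rate $W$, whatever the initial excitation. The differences between excitation conditions that DMK observed are, in the range of the theorem, confined to the early transient and to the amplitude $\chi-P_\infty$.

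For excitation of the donor state $|k,D\rangle$, Eq.~(\ref{local}) gives
\begin{equation}
\chi=\frac{2\gamma_k|J_k|^2}{\Gamma^D_k\,\cN_k}.
\end{equation}

\subsubsection{Resonant excitation}

For $k=0$ we have $\chi=O(\theta_0^2)$. Almost no population is transferred during the transient. The slow component has its full amplitude $P_\infty$, which makes this a favorable way to measure $W$.

\subsubsection{Off-resonant excitation}

For excitation at a crossing, where $\tilde\Delta_k=0$,
\begin{equation}
\chi=\frac{\Gamma^A_c}{\Gamma^D_c+\Gamma^A_c}\,\frac{s_c}{1+s_c}.
\end{equation}
A finite fraction of the population can now reach the acceptor before the first scattering event. The slow component vanishes to leading order if $\chi=P_\infty$, and it changes sign if $\chi>P_\infty$, although its rate is unchanged. The promptly transferred fraction also measures $s_c$, the parameter that fixes the errors in Eq.~(\ref{ratios}).

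\section{Summary and conclusions}
\label{summary}

We have proved that Eq.~(\ref{rate}) gives the energy transfer rate between two homogeneous aggregates with a relative error $O(\lambda^2+j+m)$. The bound refers to the full exciton-phonon dynamics. It holds for any aggregate size, any dispersion, and any ratio of the interaggregate coupling to the linewidths. The formula replaces the choice between a perturbative and a mixed-band rate, and it quantifies the errors of both at a band crossing. The kinetics after intraband relaxation is monoexponential, and only its amplitude depends on the initial state.

The result has the following limitations. It is asymptotic: our constants are not optimized and grow exponentially with the ratio of bandwidth to temperature, so we give no numerical error bar for a particular material. The interaggregate coupling must be small on the scale of the temperature and of the inverse bath correlation time. The bath correlations must decay exponentially, which excludes the algebraic tail produced by the exponential cutoff in the numerical examples of DMK. Finally, static disorder and cells with several chromophores per aggregate are not covered. Both would be needed for a quantitative treatment of double-walled tubes.

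\appendix
\section{Explicit expressions for the Born kernel}

For translation-invariant $x$ we have $\sum_n\Pi_{nX}x\Pi_{nX}=\av{\Pi_Xx}\Pi_X$. The diagram with one pair therefore gives
\begin{equation}
\label{K2}
K_2(\tau)x=-\lambda^2\sum_XC_X(\tau)\Big[\av{\Pi_Xe^{-ih\tau}}\,\Pi_Xxe^{ih\tau}-\av{\Pi_Xxe^{ih\tau}}\,e^{-ih\tau}\Pi_X\Big]+{\rm h.c.}
\end{equation}
At $V=0$ its elements are
\begin{align}
[K_2^0(\tau)x]^{XX}_k&=-2\lambda^2{\rm Re}\Big\{C_X(\tau)\Big[\phi_X(\tau)e^{iE^X_k\tau}x^{XX}_k-\frac1N\sum_{k'}e^{i(E^X_{k'}-E^X_k)\tau}x^{XX}_{k'}\Big]\Big\},\label{KXX}\\
[K_2^0(\tau)x]^{DA}_k&=-\lambda^2\Big\{C_D(\tau)\phi_D(\tau)e^{iE^A_k\tau}+\big[C_A(\tau)\phi_A(\tau)e^{iE^D_k\tau}\big]^*\Big\}x^{DA}_k .\label{KDA}
\end{align}
The time integral of Eq.~(\ref{KXX}) is the Pauli generator with rates $\lambda^2S_X(E^X_{k'}-E^X_k)/N$. The integral of Eq.~(\ref{KDA}) gives the damping in $\zeta_k$, Eq.~(\ref{coh}). In $\cR$, the factor $U^0(-\tau)$ multiplies $x^{DA}_k$ by $e^{i\Delta_k\tau}$ and leaves the diagonal entries unchanged. The damping of the coherence then becomes $\Lambda_D(E^D_k)+\Lambda_A(E^A_k)^*$, and Eq.~(\ref{Lgen}) follows.

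To first order in $V$,
\begin{equation}
(e^{ih\tau})^{DA}_k=J_k\,\frac{e^{iE^D_k\tau}-e^{iE^A_k\tau}}{\Delta_k},\qquad
(e^{-ih\tau})^{AD}_k=J_k^*\,\frac{e^{-iE^D_k\tau}-e^{-iE^A_k\tau}}{\Delta_k}.
\end{equation}
For $x=g^D$, the traces in Eq.~(\ref{K2}) have no first-order correction. Introduce
\begin{equation}
\Xi(E)=\lambda^2\int_0^\infty C_D(\tau)\,\overline{g^D_ke^{i(E^D_k-E)\tau}}\,d\tau .
\end{equation}
Equation~(\ref{K2}) then gives
\begin{equation}
\label{bexp}
\Delta_kb_k=-g^D_k\big[\Lambda_D(E^D_k)-\Lambda_D(E^A_k)\big]+\big[\Xi(E^D_k)-\Xi(E^A_k)\big]^* ,
\end{equation}
with $b_k$ defined by continuity at $\Delta_k=0$. The derivatives of $\Lambda_D$ and $\Xi$ are $O(\lambda^2)$, so $b_k=O(\lambda^2)$. Detailed balance gives $2\,{\rm Re}\,\Xi(E)=\Gamma_D(E)e^{-E/T}/Z_D$. The terms containing $\Gamma_D(E^D_k)$ thus cancel in the real part of Eq.~(\ref{bexp}), which leaves Eq.~(\ref{b}).

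\end{document}
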